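\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Oq}{\mathcal{O}_q}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\gam}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\iso}{\cong}
\newcommand{\Aut}{\mathrm{Aut}}

\newtheorem*{thm*}{Theorem}
\newtheorem*{lem*}{Lemma}
\newtheorem*{prop*}{Proposition}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\newtheorem*{ex*}{Example}

\begin{document}

\title{Quantized coordinate rings and their automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Oq(G)$ be the quantized coordinate ring of a connected semisimple group $G$.
When $q$ is not a root of unity we find all algebra automorphisms of $\Oq(G)$ and
decide when two such algebras are isomorphic. For simply connected groups we also
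solve the isomorphism problem at every root of unity with $q^4\neq 1\neq q^6$.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an algebraically closed field of characteristic zero, and $G$ a nontrivial
connected semisimple group over $K$ with Lie algebra $\g$ and maximal torus $T$. If
$q\in K^*$ is not a root of unity, the quantized coordinate ring $\Oq(G)$ is the algebra
of matrix coefficients of the finite dimensional type 1 modules over $U_q(\g)$ whose
weights are characters of $T$. At a root of unity it is defined by specialization. We
ask what the automorphisms of $\Oq(G)$ are, and when two such algebras are isomorphic.
Our maps are $K$-algebra maps, and are not assumed to respect the coproduct.

For Hopf algebra automorphisms of quantum groups see \cite{ChM} and \cite[10.4]{Jo}.
The algebra automorphisms of $\Oq(SL_2)$ are listed in \cite{HK}. Those of quantum
matrices were found in \cite{AC}, \cite{LL} and finally by M. Yakimov \cite{Y1}, who
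proved a conjecture of S. Launois and T. Lenagan. In \cite{Y2} he proved the
Andruskiewitsch--Dumas conjecture, which is the analogous statement for $U_q^+(\g)$.
These algebras have a connected grading on which the proofs depend, and $\Oq(G)$ has
none. The isomorphism problem is treated for quantum matrices in \cite{Ga}, and for
two-parameter braided versions of $SL_2$ in \cite{BN}. As far as we know it has not been
solved for $\Oq(G)$ in general, and the automorphism group has not been determined for
any simple $G$ of rank greater than one.

We settle both questions when $q$ is not a root of unity. The group $\Aut\,\Oq(G)$ is
generated by the action of $T\times T$, the diagram automorphisms, and one transposition
for each simple factor of $\g$. For example
$$\Aut\,\Oq(SL_n)\iso (K^*)^{2n-2}\rtimes(\mathbb{Z}/2\times\mathbb{Z}/2)\qquad(n\geq3).$$
Moreover $\Oq(G)\iso\OO_{q'}(G')$ exactly when $G\iso G'$ and $q'=q^{\pm1}$, except that
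$q'=-q^{\pm1}$ is also allowed for products of the groups $SO_{2n+1}$.

The method comes from the work of P. Carvalho and I. Musson on down-up algebras \cite{CM}.
They invert one element to reach a skew group ring, and control an isomorphism by
recognizing graded components as eigenspaces for conjugation \cite[1.2, 4.6, 4.11]{CM}.
In another case they read off the parameters from the bimodule $P/P^2$, where $A/P$ is a
commutative Laurent ring \cite[4.9]{CM}. A similar invariant is used in \cite{BN}. For
$\Oq(G)$ the skew group ring is the well known quantized big cell, see \cite[9.1]{Jo}
and \cite{DL}. The difficulty is that the element to be inverted is not normal, so it is
not evident that an isomorphism respects the localization.

In section 2 we overcome this by giving a ring theoretic characterization of the
elements in question. This is the main new step. Like J. Dixmier's study of the Weyl
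algebra \cite{Di}, it compares a local finiteness property with leading terms.

In section 3 we prove the results stated above. In section 4 we use $P/P^2$ to solve the
isomorphism problem for simply connected groups at roots of unity. The automorphism group
can be much larger there, as an example in section 5 shows.

Except in 4.1--4.4 and 5.1, the parameters $q$ and $q'$ are not roots of unity. We write
$A=\Oq(G)$ and $A'=\OO_{q'}(G')$, and a prime marks any object attached to $A'$.

\subsection{\label{notation}}
Let $\al_i$ $(i\in I)$ be the simple roots, $Q$ the root lattice and
$Q^+=\sum\mathbb{Z}_{\geq0}\al_i$. Let $X$ be the character group of $T$ and $X^+$ the
set of dominant elements of $X$. The invariant form is normalized so that $(\al,\al)=2$
for the short roots of each simple factor; in a simply laced factor all roots count as
short. Put
$$X_i^+=\{\la\in X^+\mid(\la,\al_i)>0\},$$
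and fix an element $\rho$ which belongs to every $X_i^+$.

We follow \cite{Ja} for $U=U_q(\g)$, but denote the generators by $E_i$, $F_i$ and
$k_\mu$ $(\mu\in Q)$. With $k_i=k_{\al_i}$ we have
$$\Delta(E_i)=E_i\otimes1+k_i\otimes E_i,\qquad\Delta(F_i)=F_i\otimes k_i^{-1}+1\otimes F_i.$$
The counit is $\ep$, and $U=U^-\otimes U^0\otimes U^+$ is the triangular decomposition.
We regard $\la\in X$ as the character $k_\mu\mapsto q^{(\la,\mu)}$ of $U^0$. If $V(\la)$
is the simple module of highest weight $\la$, then
\begin{equation}\label{PW}
A=\bigoplus_{\la\in X^+}V(\la)^*\otimes V(\la)\subseteq U^*,
\end{equation}
where $\xi\otimes v$ stands for the functional $u\mapsto\xi(uv)$.

\subsection{\label{skew}}
Let $N^\pm=\bigoplus_{\gam\in Q^+}N^\pm_\gam$ be the graded dual of $U^\pm$. For
$f\in N^-$, $\la\in X$ and $e\in N^+$ define $[f,\la,e]\in U^*$ by
$$[f,\la,e](ykx)=f(y)\la(k)e(x)\qquad(y\in U^-,\ k\in U^0,\ x\in U^+).$$
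Let $S$ be the span of these functionals. Expanding $xv$ in a basis of weight vectors
shows that $A\subseteq S$. We put $t^\la=[\ep,\la,\ep]$ and identify $e$ with
$[\ep,0,e]$ and $f$ with $[f,0,\ep]$. Define $e_i\in N^+_{\al_i}$ and
$f_i\in N^-_{\al_i}$ by $e_i(E_i)=f_i(F_i)=1$.

If $x\in U^+$ has weight $\gam$, the extreme terms of $\Delta(x)$ are $x\otimes1$ and
$k_\gam\otimes x$. If $y\in U^-$ has weight $-\gam$, those of $\Delta(y)$ are
$y\otimes k_{-\gam}$ and $1\otimes y$. From this one finds that $N^+$ and $N^-$ are
subalgebras of $U^*$ which commute with each other, that $t^\la t^\mu=t^{\la+\mu}$ and
$[f,\la,e]=et^\la f$, and that $t^\la b=q^{(\la,\gam)}bt^\la$ for $b\in N^\pm_\gam$. Thus
$S$ is a skew group ring
$$S=(N^+\otimes N^-)*X.$$
The nondegenerate pairing of \cite[6.12, 8.30]{Ja} identifies
$\bigoplus_\gam N_\gam^+t^\gam$ with $U^-$, and $e\mapsto q^{(\gam,\gam)/2}et^\gam$ is an
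isomorphism of $N^+$ onto this algebra. There is a similar statement for $N^-$. Hence
$N^+$ is generated by the $e_i$, and $N^-$ by the $f_i$, subject only to the quantum
Serre relations. In particular $S$ is a domain.

Let $C$ be the group algebra of $X$, with basis $\{t^\la\}$. Its units are the nonzero
scalar multiples of the $t^\la$. The ring $S$ is graded by $Q^+$, with
$S_\be=\sum_{\gam+\gam'=\be}CN^+_\gam N^-_{\gam'}$. We have $S_0=C$,
$S_{\al_i}=Ce_i\oplus Cf_i$, and since $q$ is not a root of unity,
\begin{equation}\label{eigen}
S_\be=\{b\in S\mid t^\la b=q^{(\la,\be)}bt^\la\mbox{ for all }\la\in X\}.
\end{equation}
For $c\in C$ we have $e_ic=\sigma_i(c)e_i$ and $f_ic=\sigma_i(c)f_i$, where $\sigma_i$
is the automorphism of $C$ given by $\sigma_i(t^\la)=q^{-(\la,\al_i)}t^\la$.

\subsection{\label{member}}
Set $t=t^\rho$.

\begin{lem*}
\begin{itemize}
\item[i)] We have $t^\la\in A$ if and only if $\la\in X^+$. Each of $t^\la e_i$ and
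$t^\la f_i$ lies in $A$ if and only if $\la\in X_i^+$.
\item[ii)] If $b\in S$, then $t^mb$ and $bt^m$ lie in $A$ for large $m$. So the powers of
$t$ form an Ore set in $A$, and $S$ is the corresponding localization.
\end{itemize}
\end{lem*}
\begin{proof}
Let $\la\in X^+$, let $v_\la\in V(\la)$ be a highest weight vector, and let $\xi_\la$ be
the functional which is $1$ on $v_\la$ and kills the other weight spaces. Then
$\xi_\la\otimes v_\la=t^\la$. If $\la\in X_i^+$, then $\xi_\la\otimes F_iv_\la$ is a
nonzero multiple of $t^\la e_i$.

Conversely let $\la\in X$, and suppose that $a=t^\la$ or $a=t^\la e_i$ belongs to $A$.
Then $a(F_ju)=0$ and $a(ku)=\la(k)a(u)$ for all $j\in I$, $k\in U^0$ and $u\in U$. By
(\ref{PW}), $\la\in X^+$ and $a=\xi_\la\otimes v$ for some $v\in V(\la)$. In the second
case $a(E_i)\neq0$, so $\la-\al_i$ is a weight of $V(\la)$ and $\la\in X_i^+$. For
$t^\la f_i$ exchange the roles of $\xi$ and $v$.

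Each of the generators $e_i,f_i,t^\la$ of $S$ commutes with $t$ up to a scalar, and by i)
is carried into $A$ by a power of $t$. This gives ii).
\end{proof}

\subsection{\label{lowest}}
The assignments
$$k_\mu\mapsto k_\mu,\qquad E_i\mapsto F_ik_i,\qquad F_i\mapsto k_i^{-1}E_i$$
define a Hopf algebra isomorphism $U_{q^{-1}}(\g)\to U_q(\g)$. Restriction along it
changes the sign of all weights. Its transpose is a Hopf algebra isomorphism
$$\iota:\Oq(G)\longrightarrow\OO_{q^{-1}}(G).$$
For $\la\in X^+$ put $s^\la=\iota^{-1}(t^\la)$. Thus $s^\la=\xi\otimes v$, where $v$
spans the lowest weight space of the simple module with lowest weight $-\la$, and $\xi$
is dual to $v$. Now $\xi(ykxv)=0$ unless $x$ and $y$ have opposite weights, and
$F_iE_iv\neq0$ exactly when $\la\in X_i^+$. Therefore
\begin{equation}\label{expand}
s^\la=t^{-\la}+\sum_{i\in I}c_i(\la)\,e_if_i\,t^{\al_i-\la}+\cdots,
\end{equation}
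where the omitted terms lie in components $S_{2\gam}$ with $\gam$ of height at least
two, and the scalar $c_i(\la)$ is nonzero exactly when $\la\in X_i^+$.

\section{Dominant Elements}

\subsection{\label{dom}}
For $s\in A$ let $L_s$ and $R_s$ denote left and right multiplication by $s$. These
operators commute.

\begin{defn*}
Let $p\in K^*$. A nonzero element $s\in A$ is {\em $p$-dominant} if for each $a\in A$
there is $M\geq0$ such that
$$\prod_{m=0}^M(L_s-p^mR_s)(a)=0.$$
\end{defn*}

This property is preserved by algebra isomorphisms. If $\la\in X^+$ then $t^\la$ is
$q$-dominant, because $(\la,\be)\geq0$ for $\be\in Q^+$, and the factor with
$m=(\la,\be)$ kills $S_\be$. Using $\iota$ we see that $s^\la$ is $q^{-1}$-dominant.

\subsection{\label{key}}
There are essentially no other examples.

\begin{prop*}
Suppose that $p^mq^n\neq1$ for all integers $m\geq0$ and $n>0$.
\begin{itemize}
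\item[i)] Every $p$-dominant element of $A$ lies in $K^*t^\la$ for some $\la\in X^+$.
\item[ii)] Every $p^{-1}$-dominant element of $A$ lies in $K^*s^\la$ for some $\la\in X^+$.
\end{itemize}
\end{prop*}
\begin{proof}
Let $s$ be $p$-dominant. Grade the domain $S$ by $\mathbb{Z}_{\geq0}$, giving $S_\be$ the
degree $(\rho,\be)$. The component of degree zero is $C$. Let $\bar s$ be the nonzero
component of $s$ of highest degree, say of degree $n$. Then $t\bar s=q^n\bar st$, so
$$(L_{\bar s}-p^mR_{\bar s})(t\bar s^{\,r})=(q^{-n}-p^m)\,t\bar s^{\,r+1}\qquad(r\geq0).$$
Apply the definition with $a=t$, and take the component of degree $(M+1)n$. We obtain
$$\prod_{m=0}^M(q^{-n}-p^m)\cdot t\bar s^{\,M+1}=0.$$
Hence $p^mq^n=1$ for some $m\geq0$. The hypothesis forces $n=0$, that is $s\in C$.

Next take $a=te_i$, which lies in $A$ by Lemma \ref{member}. On $Ce_i$ the operator
$L_s-p^mR_s$ is left multiplication by $s-p^m\sigma_i(s)$. One of these elements must
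vanish, so $s$ is an eigenvector of $\sigma_i$, for every $i$. The scalars
$q^{(\la,\al_i)}$ $(i\in I)$ determine $\la$. Thus $s\in K^*t^\la$ for some $\la$, and
$\la\in X^+$ by Lemma \ref{member}.

For ii), apply i) to $\OO_{q^{-1}}(G)$ and $p^{-1}$, and use $\iota$.
\end{proof}

\subsection{\label{extend}}
We say that $q$ and $q'$ are {\em aligned} if $(q')^mq^n\neq1$ for all $m,n>0$. This
condition is symmetric in $q$ and $q'$, and it holds when $q'=q$. In general $q$ is
aligned with at least one of $q'$ and $(q')^{-1}$. Indeed, if
$(q')^{m_1}q^{n_1}=(q')^{-m_2}q^{n_2}=1$ with $m_1,m_2,n_1,n_2>0$, then
$q^{n_1m_2+n_2m_1}=1$.

\begin{cor*}
Let $\Psi:A'\to A$ be an isomorphism, with $q$ and $q'$ aligned. Then $\Psi$ extends to
an isomorphism $S'\to S$. There are group isomorphisms $\psi:X'\to X$ and $\pi:Q'\to Q$
such that $\psi(X'^+)=X^+$, $\pi$ takes simple roots to simple roots, and
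$$\Psi(t'^\la)\in K^*t^{\psi\la},\qquad\Psi(S'_\be)=S_{\pi\be},$$
\begin{equation}\label{pairing}
(q')^{(\la,\be)}=q^{(\psi\la,\pi\be)}
\end{equation}
for $\la\in X'$ and $\be\in Q'^+$. Also $\Psi(s'^\la)\in K^*s^{\psi\la}$ for
$\la\in X'^+$.
\end{cor*}
\begin{proof}
Apply Proposition \ref{key} i) to $\Psi(t'^\la)$ with $p=q'$, and argue in the same way
with $\Psi^{-1}$. This gives an isomorphism of monoids $\psi:X'^+\to X^+$ with
$\Psi(t'^\la)\in K^*t^{\psi\la}$. It extends to the groups $X'$ and $X$, which these
monoids generate. By Lemma \ref{member} ii), $\Psi$ and $\Psi^{-1}$ extend to $S'$ and $S$.

By (\ref{eigen}), $\Psi$ takes each $S'_\be$ onto some $S_{\pi\be}$, and (\ref{pairing})
holds. All these components are nonzero, so $\pi$ is an isomorphism of monoids
$Q'^+\to Q^+$. It therefore matches up the simple roots.

Finally $\Psi(s'^\la)\in K^*s^\mu$ for some $\mu$, by Proposition \ref{key} ii). The
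components in $C$ show that $\mu=\psi\la$.
\end{proof}

\section{Automorphisms and the Isomorphism Problem}

\subsection{\label{known}}
Besides $\iota$, we need four kinds of isomorphisms.

(a) A pair $(h,h')\in T\times T$ acts on $A$ by multiplying $\xi\otimes v$ by
$\mu(h)\nu(h')$, when $\xi$ is supported on the $\mu$ weight space and $v$ has weight
$\nu$. The action extends to $S$, where
$$t^\la\mapsto\la(hh')t^\la,\qquad e_i\mapsto\al_i(h')^{-1}e_i,\qquad f_i\mapsto\al_i(h)^{-1}f_i.$$
The image of $T\times T$ in $\Aut\,A$ is the torus
$$H=(T\times T)/\{(z,z^{-1})\mid z\mbox{ central in }G\}.$$

(b) A {\em based isomorphism} is an isomorphism $X'\to X$ which takes the simple roots
onto the simple roots and preserves the Cartan integers. One exists if and only if
$G'\iso G$. By relabelling the generators of $U$, it induces a Hopf algebra isomorphism
$\Oq(G')\to\Oq(G)$, which relabels the $t^\la$, $e_i$ and $f_i$. Let $\Gamma$ be the group
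of based automorphisms of $X$, that is, of diagram automorphisms which preserve $X$.

(c) Write $U=\bigotimes_cU_c$, where $c$ runs over the connected components of the Dynkin
diagram. The assignments displayed in \ref{lowest} also define an involutive algebra
antiautomorphism of $U_c$, which is a coalgebra map. Tensor it with the identity on the
other factors, and let $\theta_c$ be the transpose. Then $\theta_c$ is an algebra
automorphism of $U^*$. It preserves each summand in (\ref{PW}), because the dual of a
finite dimensional simple $U_c$-module, taken with respect to this antiautomorphism, has
the same highest weight. It fixes every $t^\la$, exchanges $e_i$ and $f_i$ for $i\in c$,
and fixes them for $i\notin c$. We call $\theta_c$ a {\em transposition}. The $\theta_c$
generate an elementary abelian $2$-group $\Theta$, and $\Gamma$ permutes them.

(d) Suppose that $G$ is a product of groups $SO_{2n+1}$ with $n\geq1$. Then $X=Q$ and
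$(X,Q)\subseteq2\mathbb{Z}$. There is a Hopf algebra isomorphism
$U_q(\g)\to U_{-q}(\g)$ which sends $F_i$ to $-F_i$ when $\al_i$ is short and fixes the
other generators. Indeed, $q$ enters the defining relations only through $q^2$, except
for the denominator $q-q^{-1}$ in $[E_i,F_i]$ with $\al_i$ short. The characters of $U^0$
given by $X$ are unchanged, so $\Oq(G)\iso\OO_{-q}(G)$ as Hopf algebras.

\subsection{\label{main}}
Here is our main result.

\begin{thm*}
Let $G$ and $G'$ be nontrivial connected semisimple groups, and suppose that
$q,q'\in K^*$ are not roots of unity.
\begin{itemize}
\item[i)] The algebras $\Oq(G)$ and $\OO_{q'}(G')$ are isomorphic if and only if
$G\iso G'$ and either
\begin{itemize}
\item[1)] $q'=q^{\pm1}$, or
\item[2)] $q'=-q^{\pm1}$ and $G$ is a product of groups $SO_{2n+1}$ with $n\geq1$.
\end{itemize}
\item[ii)] $\Aut\,\Oq(G)=H\rtimes(\Theta\rtimes\Gamma)$.
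\end{itemize}
\end{thm*}

\subsection{\label{gens}}
Keep the hypotheses and notation of Corollary \ref{extend}. Define the bijection
$\pi:I'\to I$ by $\pi\al'_i=\al_{\pi i}$. By (\ref{pairing}), $(\la,\al'_i)=0$ if and
only if $(\psi\la,\al_{\pi i})=0$. Hence $\psi(X'^+_i)=X^+_{\pi i}$.

\begin{lem*}
Let $i\in I'$ and $j=\pi i$. Then $\Psi(e'_i)$ and $\Psi(f'_i)$ are nonzero scalar
multiples of $e_j$ and $f_j$, in some order. Moreover $\psi\al'_i=\al_j$.
\end{lem*}
\begin{proof}
We know that $\Psi(s'^{\rho'})\in K^*s^{\psi\rho'}$ and $\psi\rho'\in X_j^+$. Comparing
the components in $S_{2\al_j}$ by means of (\ref{expand}) gives
\begin{equation}\label{ef}
\Psi(e'_i)\Psi(f'_i)\in K^*\,e_jf_j\,t^{\al_j-\psi\al'_i}.
\end{equation}
Write
$$\Psi(e'_i)=a_1e_j+b_1f_j,\qquad\Psi(f'_i)=a_2e_j+b_2f_j,$$
with coefficients in $C$. These two elements form a basis of $S_{\al_j}$ as a left
$C$-module, so the matrix of coefficients is invertible over $C$. The coefficients of
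$e_j^2$ and $f_j^2$ in (\ref{ef}) give $a_1\sigma_j(a_2)=b_1\sigma_j(b_2)=0$. Hence the
matrix is diagonal or antidiagonal, and its nonzero entries are units of $C$.

Thus $\Psi(e'_i)\in K^*t^\nu g$ for some $\nu\in X$, where $g$ is $e_j$ or $f_j$. For
$\la\in X'$ we have $t'^\la e'_i\in A'$ if and only if $t^{\psi\la+\nu}g\in A$. By Lemma
\ref{member} i), this means that $X_j^++\nu=X_j^+$. So $\rho+n\nu$ is dominant for all
$n\in\mathbb{Z}$, and $\nu=0$. The same argument applies to $f'_i$. The last assertion
now follows from (\ref{ef}).
\end{proof}

\subsection{\label{proofi}} {\bf Proof of Theorem \ref{main} i).}
The conditions are sufficient by \ref{lowest} and \ref{known} (b), (d).

Conversely let $\Psi:A'\to A$ be an isomorphism. Composing with $\iota$ if necessary, we
can assume that $q$ and $q'$ are aligned. By Lemma \ref{gens} and (\ref{pairing}),
$$(q')^{(\al'_i,\al'_k)}=q^{(\al_{\pi i},\al_{\pi k})}\qquad(i,k\in I').$$
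Let $a=2(\al'_i,\al'_k)/(\al'_i,\al'_i)$. Then
$$q^{2(\al_{\pi i},\al_{\pi k})}=(q')^{a(\al'_i,\al'_i)}=q^{a(\al_{\pi i},\al_{\pi i})}.$$
As $q$ is not a root of unity, $\pi$ preserves the Cartan integers. So $\psi$ is a based
isomorphism, and $G'\iso G$.

Identify $X'$ with $X$ by means of $\psi$. Then (\ref{pairing}) says that
$(q'/q)^{(\la,\al_i)}=1$ for all $\la\in X$ and $i\in I$. Taking $\la=\al_i$ short gives
$q'=\pm q$. Suppose that $q'=-q$. Then $(X,\al_i)\subseteq2\mathbb{Z}$ for all $i$. In
particular all Cartan integers $(\al_k,\al_i)$ with $\al_i$ short are even, so every
component has type $A_1$ or $B_n$. In these types, a weight which pairs evenly with the
short simple root belongs to the root lattice. Hence $X=Q$, and we are in case 2).
\hfill$\square$

\subsection{\label{proofii}} {\bf Proof of Theorem \ref{main} ii).}
Let $\Psi\in\Aut\,A$. Since $q$ is aligned with itself, \ref{proofi} shows that
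$\psi\in\Gamma$. After composing with an element of $\Gamma$ we have $\psi=1$. By Lemma
\ref{gens}, $\Psi$ then preserves or exchanges the lines $Ke_i$ and $Kf_i$, for each $i$.

If $i$ and $k$ are adjacent in the Dynkin diagram, then $e_i$ and $e_k$ do not commute.
So $\Psi$ cannot send one of them into $N^+$ and the other into $N^-$. Hence the same
alternative holds throughout each connected component. After composing with an element of
$\Theta$, there are $h_0\in T$ and $a_i,b_i\in K^*$ such that
$$\Psi(t^\la)=\la(h_0)t^\la,\qquad\Psi(e_i)=a_ie_i,\qquad\Psi(f_i)=b_if_i.$$

We claim that any automorphism of this form lies in $H$. Choose $h'\in T$ with
$\al_i(h')=a_i^{-1}$ for all $i$, and put $h=h_0(h')^{-1}$. Composing with the inverse of
$(h,h')$, we can assume that $h_0=1$ and all $a_i=1$. Now $\Psi(s^\rho)\in K^*s^\rho$. The
first term in (\ref{expand}) shows that $\Psi(s^\rho)=s^\rho$, and the next terms show
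that all $b_i=1$. So $\Psi$ fixes the generators of $S$, and the claim follows.

Thus $H$ consists of all automorphisms which fix each of the lines $Kt^\la$, $Ke_i$ and
$Kf_i$. The group $\Aut\,A$ permutes these lines, and $\Theta\rtimes\Gamma$ permutes them
faithfully. This gives the semidirect product. \hfill$\square$

\subsection{\label{coproduct}}
It follows that the multiplication and the counit nearly determine the coproduct.

\begin{cor*}
If $\g$ is simple, then every algebra isomorphism $\OO_{q'}(G')\to\Oq(G)$ which preserves
the counit is an isomorphism or an antiisomorphism of coalgebras.
\end{cor*}
\begin{proof}
By Theorem \ref{main} i), and since the maps in \ref{lowest} and \ref{known} (b), (d) are
Hopf isomorphisms, it is enough to consider automorphisms. The elements of $\Gamma$ are
Hopf automorphisms, and the transposition reverses the coproduct. An element of $H$
preserves the counit only if it has the form $(h,h^{-1})$, and then it is a Hopf
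automorphism. Now use Theorem \ref{main} ii).
\end{proof}

\section{Roots of Unity}

At a root of unity every element $t^\la$ has a central power, and section 2 does not
apply. We recover the skew group ring from a commutative image of $A$ instead. In this
section $G$ and $G'$ are simply connected. We write $\omega_i$ for the fundamental
weights, and $q_i=q^{(\al_i,\al_i)/2}$.

\subsection{\label{special}}
Let $v$ be an indeterminate and $R=K[v,v^{-1}]$. Let $U_R$ be Lusztig's divided power
form of $U_v(\g)$, see \cite{Lu}. The elements of $\OO_v(G)$ which map $U_R$ into $R$ form
a Hopf algebra $A_R$ over $R$. For any $q\in K^*$ we set
$$A=\Oq(G)=A_R/(v-q)A_R,$$
as in \cite{DL}. This agrees with the earlier definition when $q$ is not a root of unity.
The isomorphism $\iota$ respects the integral forms, so $\Oq(G)\iso\OO_{q^{-1}}(G)$ for
all $q$.

Let $N_R^\pm$ be the graded duals of $U_R^\pm$, and let $S_R$ be the $R$-span of the
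$[f,\la,e]$ with $f\in N_R^-$ and $e\in N_R^+$. We have
$U_R=U_R^-\otimes U_R^0\otimes U_R^+$, and distinct elements of $X$ give distinct
characters of $U_R^0$ after any specialization of $v$. Hence $S_R$ consists of all
elements of the generic skew group ring which map $U_R$ into $R$. So $S_R/A_R$ is torsion
free, and $A$ embeds in
$$S=S_R/(v-q)S_R=(N^+\otimes N^-)*X.$$
This ring is $Q^+$-graded and has the commutation rules of \ref{skew}. The dimensions of
the spaces $N_\gam^\pm$ do not depend on $q$. The elements $t^\la,s^\la$ $(\la\in X^+)$ and
$t^\la e_i,t^\la f_i$ $(\la\in X_i^+)$ are integral, so they have images in $A$.

From now on assume that $q^4\neq1\neq q^6$. Then $N^+$ is still generated by the $e_i$,
and $N^-$ by the $f_i$. To see this, recall that $U_R^+$ has a basis of ordered monomials
in the divided powers of the root vectors \cite{Lu}. By \cite[8.29]{Ja}, the dual basis
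consists, up to units of $R$, of ordered monomials in the elements
$(v_\gam-v_\gam^{-1})F_\gam$, where $\gam$ is a positive root and
$v_\gam=v^{(\gam,\gam)/2}$. The formulas for the braid operators which produce the
$F_\gam$ have no denominators other than $[2]_v$ and $[3]_v$, see \cite[8.14]{Ja}. Our
assumption says that these two elements and all $v_\gam-v_\gam^{-1}$ are nonzero at $v=q$,
and the assertion follows. Consequently Lemma \ref{member} ii) remains true.

Define $\tau_i\in T$ by $\la(\tau_i)=q^{(\la,\al_i)}$. Since
$\omega_k(\tau_i)=q_i^{\delta_{ik}}$ and $q_i\neq1$, we see that
\begin{equation}\label{tau}
\tau_k\mbox{ is not a power of }\tau_i\mbox{ when }k\neq i.
\end{equation}

\subsection{\label{P}}
Let $S_{\geq n}$ be the sum of the $S_\be$ with $\be$ of height at least $n$, and put
$P=A\cap S_{\geq1}$. The projection $A\to C$ has kernel $P$. It is onto, since its image
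contains $t^\la$ and $t^{-\la}$ for $\la\in X^+$.

\begin{lem*}
\begin{itemize}
\item[i)] $P$ is the smallest ideal contained in $\ker\ep$ whose factor ring is a
commutative domain.
\item[ii)] For all $n\geq 1$ the natural map $A/P^n\to S/S_{\geq n}$ is an isomorphism,
taking $P^m/P^n$ onto $S_{\geq m}/S_{\geq n}$ for $m\leq n$.
\end{itemize}
\end{lem*}
\begin{proof}
Clearly $P\subseteq\ker\ep$. Suppose that $J\subseteq\ker\ep$ and $A/J$ is a commutative
domain. Since $\ep(t)=1$, the map from $A$ to the fraction field of $A/J$ extends to $S$.
It kills $e_i$ and $f_i$, because $\tau_i\neq1$. Thus $P\subseteq J$, which proves i).

By Lemma \ref{member} ii), $SP=PS=S_{\geq1}$. As $S$ is generated by $C$ and the $e_i,f_i$,
it follows that $S_{\geq m}=SP^m$. The element $t$ is a unit modulo $P$, hence modulo
$P^n$. Thus $A/P^n$ is unchanged by inverting $t$, and ii) follows.
\end{proof}

\subsection{\label{levi}}
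Let $S^{(i)}$ be the factor of $S$ by the ideal generated by all $e_k,f_k$ with $k\neq i$.
Then
$$S^{(i)}=\bigoplus_{n\geq0}S_{n\al_i}=K[e_i,f_i]*X$$
is a graded domain. Its units are the elements of $K^*t^\mu$, $\mu\in X$. Let $A^{(i)}$ be
the image of $A$ in $S^{(i)}$.

\begin{lem*}
The element $t^\mu$ is a unit of $A^{(i)}$ if and only if $(\mu,\al_i)=0$.
\end{lem*}
\begin{proof}
If $k\neq i$, then $E_i$ kills the lowest weight vector used to define $s^{\omega_k}$. So
the image of $s^{\omega_k}$ in $S^{(i)}$ is $t^{-\omega_k}$. Hence $t^\mu$ is a unit of
$A^{(i)}$ whenever $(\mu,\al_i)=0$.

If there were any other such unit, then $t^{-n\omega_i}\in A^{(i)}$ for some $n>0$.
Multiplying by $t^{(n-1)\omega_i}$, we would find $a\in A$ with image $t^{-\omega_i}$.
Evaluate $a$ on the product of divided powers $E_i^{(r)}F_i^{(r)}$. The value depends only
on the image of $a$ in $S^{(i)}$. By the commutation formula for divided powers it is the
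Gaussian binomial coefficient $\left[\begin{smallmatrix}-1\\ r\end{smallmatrix}\right]=(-1)^r$.
But $a$ lifts to a coefficient of a finite dimensional module, so the value is zero for
large $r$. This is a contradiction.
\end{proof}

\subsection{\label{roots}}
We can now solve the isomorphism problem in this setting.

\begin{thm*}
Let $G$ and $G'$ be nontrivial simply connected semisimple groups. Suppose that none of
$q^4$, $q^6$, $(q')^4$, $(q')^6$ equals $1$. Then $\Oq(G)\iso\OO_{q'}(G')$ if and only if
$G\iso G'$ and $q'=q^{\pm1}$.
\end{thm*}
\begin{proof}
Only necessity requires proof. Let $\Psi:A'\to A$ be an isomorphism. For any character
$\chi$ of the Hopf algebra $A$, the map $w=(\chi\otimes1)\Delta$ is an algebra automorphism
with $\ep w=\chi$. So we can assume that $\Psi$ preserves the counit. By Lemma \ref{P},
$\Psi(P')=P$, and $\Psi$ extends to an isomorphism
$\widehat\Psi:\widehat{S'}\to\widehat S$ of the completions with respect to height. It
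induces an isomorphism $\Phi:S'\to S$ of the associated graded rings. Since $\Phi$ takes
$C'$ onto $C$, there is an isomorphism $\psi:X'\to X$ with
$\Phi(t'^\la)\in K^*t^{\psi\la}$.

The $C$-bimodule $P/P^2$ is $\bigoplus_iS_{\al_i}$. Conjugation by $t^\la$ acts on the
summand $S_{\al_i}$ as the scalar $\la(\tau_i)$, and the $\tau_i$ are distinct. Hence there
is a bijection $\pi:I'\to I$ such that $\Phi(S'_{\al'_i})=S_{\al_{\pi i}}$ and
\begin{equation}\label{match}
\la(\tau'_i)=(\psi\la)(\tau_{\pi i})\qquad(\la\in X').
\end{equation}
Extend $\pi$ linearly to $Q'$. Taking products, we get $\Phi(S'_\be)=S_{\pi\be}$ for all
$\be$. Now
$$\sum_{\be\in Q^+}(\mathrm{rank}_CS_\be)\,x^\be=\prod_\gam(1-x^\gam)^{-2},$$
where $\gam$ runs over the positive roots, and the series determines the set of positive
roots. So $\pi$ is an isomorphism of root systems, and $G'\iso G$.

Fix $i\in I'$ with $\al'_i$ short, and put $j=\pi i$. For $k\neq i$, let $b$ be the image
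of $\widehat\Psi(e'_k)$ or $\widehat\Psi(f'_k)$ in the completion of $S^{(j)}$. Suppose
that $b\neq0$, with lowest term $\bar b\in S_{n\al_j}$. The commutation rules in $S'$,
together with (\ref{match}), give $t^\mu\bar b=\mu(\tau_{\pi k})\bar bt^\mu$ for all
$\mu\in X$. Thus $\tau_{\pi k}=\tau_j^n$, contrary to (\ref{tau}). So $b=0$.

The same argument applies to $\Psi^{-1}$. Therefore $\widehat\Psi$ induces an isomorphism
between the completions of $S'^{(i)}$ and $S^{(j)}$. It restricts to an isomorphism
$A'^{(i)}\to A^{(j)}$, which is compatible with $\Phi:C'\to C$. By Lemma \ref{levi},
$\psi$ maps $\sum_{k\neq i}\mathbb{Z}\omega'_k$ onto $\sum_{k\neq j}\mathbb{Z}\omega_k$.
Hence $\psi\omega'_i\equiv\pm\omega_j$ modulo the latter group. Putting $\la=\omega'_i$ in
(\ref{match}) gives $q'_i=q_j^{\pm1}$. Both roots are short, so $q'=q^{\pm1}$.
\end{proof}

\section{Concluding Remarks}

\subsection{\label{wild}}
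The hypothesis on $q$ cannot be dropped from Theorem \ref{main} ii).

\begin{ex*}
The algebra $\Oq(SL_2)$ has generators $a,b,c,d$ and relations
$$ab=qba,\quad ac=qca,\quad bc=cb,\quad bd=qdb,\quad cd=qdc,$$
$$ad-qbc=da-q^{-1}bc=1.$$
Suppose that $q^\ell=1$ with $\ell>0$, so that $a^\ell$ is central. For $\kappa\in K$ the
assignments
$$a\mapsto a,\qquad c\mapsto c,\qquad b\mapsto b+\kappa a^\ell c,\qquad
d\mapsto d+\kappa qa^{\ell-1}c^2$$
preserve the relations. They define an automorphism, whose inverse is obtained by changing
the sign of $\kappa$. For $\kappa\neq0$ it does not belong to $H\rtimes\Theta$.
\end{ex*}

We do not know the automorphism group of $\Oq(G)$ at a root of unity in higher rank.

\subsection{\label{classical}}
Quantization makes the coordinate ring a finer invariant of $G$. The map
$(g,h)\mapsto(gh^{-1},\pm h)$ is an isomorphism of varieties from
$SO_4=(SL_2\times SL_2)/\{\pm1\}$ to $SL_2\times PGL_2$, although these groups are not
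isomorphic; see \cite{Po} for this phenomenon in general. So the two groups have isomorphic
commutative coordinate rings. By Theorem \ref{main} their quantized coordinate rings are
not isomorphic.

\subsection{\label{Uq}}
The proof of Proposition \ref{key} relies on the fact that only nonnegative powers of $q$
occur as eigenvalues for conjugation by $t$. Conjugation by $k_\mu$ on $U_q(\g)$ involves
powers of both signs, and that algebra carries Lusztig's braid group action. Our method
does not determine its automorphism group.

\end{document}
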